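# Two cross-ratios and Okamura's theorem on de Rham's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okamura bounded the Hausdorff dimension of the measure defined by de Rham's equation with two linear fractional branches. He also showed that this measure either has an explicit density or is carried by a set of dimension less than one. We give a short elementary proof of both results. By invariance of the cross-ratio, the relative masses of the four quarters of every dyadic interval satisfy the same two equations. In the singular case, equal masses do not satisfy them, and this alone forces the dimension below one.

## 1. Introduction

Let $F_i(y)=(a_iy+b_i)/(c_iy+d_i)$, $i=0,1$, have real coefficients satisfying

- **(A1)** $0=b_0<\dfrac{a_0+b_0}{c_0+d_0}=\dfrac{b_1}{d_1}<\dfrac{a_1+b_1}{c_1+d_1}=1$;
- **(A2)** $a_id_i-b_ic_i>0$;
- **(A3)** $(a_id_i-b_ic_i)^{1/2}<\min\{d_i,\,c_i+d_i\}$.

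Then the denominators are positive on $[0,1]$, we have $0<F_i'<1$ there, and $0=F_0(0)<F_0(1)=F_1(0)<F_1(1)=1$. By de Rham [dR], there is a unique increasing homeomorphism $f$ of $[0,1]$ with

$$
f\Big(\frac{x+i}{2}\Big)=F_i(f(x)),\qquad x\in[0,1],\quad i=0,1. \tag{1}
$$

Let $\mu$ be the probability measure with distribution function $f$. Let $\alpha$ and $\beta$ be the least and the greatest of the numbers $0$, $c_0/(d_0-a_0)$ and $c_1/b_1$. Put

$$
\gamma=\frac1{F_0(1)},\qquad p_0(y)=\frac{y+1}{y+\gamma},\qquad s(p)=-p\log p-(1-p)\log(1-p).
$$

**Theorem** (Okamura [O14, Theorems 1.1 and 1.2]).

**(a)** *There is a Borel set $K_0$ with $\mu(K_0)=1$ and $\dim_H K_0\le \max_{y\in[\alpha,\beta]}s(p_0(y))/\log 2$.*

**(b)** *Every Borel set $K$ with $\dim_H K<\min_{y\in[\alpha,\beta]}s(p_0(y))/\log 2$ has $\mu(K)=0$.*

**(c)** *Suppose that both*

$$
\text{(i)}\ \ (c_0+d_0-2a_0)(d_0-a_0)=a_0c_0,\qquad
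\text{(ii)}\ \ (a_1-2c_1)(d_1-2b_1)=b_1c_1
$$

*hold. Then, with $\kappa=c_0/d_0$,*

$$
\mu(dx)=\frac{1+2\kappa}{(1+2\kappa-2\kappa x)^2}\,dx .
$$

**(d)** *If (i) or (ii) fails, there is a Borel set $K_1$ with $\mu(K_1)=1$ and $\dim_HK_1<1$. In particular, $\mu$ is singular.*

In [O14] the density is written with $c_0$ in place of $\kappa$. That form presupposes the normalization $d_0=1$ made in its proof.

### Previous proofs

The proof in [O14] follows the orbit of a point under the *dual maps*, which are given by the transposed coefficient matrices. A martingale law of large numbers, proved with Doob's inequality, expresses the local dimension as an average of entropies along that orbit. For (d), Azuma's inequality and a counting argument show that the entropy stays away from $\log2$ at a positive proportion of times.

The paper [O20] generalizes this proof and simplifies the counting, but keeps the dual maps and both martingale arguments. A shorter argument in [O26a] uses the dual maps, Lebesgue's differentiation theorem and Borel's normal number theorem. It proves singularity, but gives no dimension bound.

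The strongest results are in [O26b], which treats conjugacies between two linear fractional systems. It computes the dimension from a stationary distribution of the Markov chain of dual maps and deduces the dichotomy from that formula. In the present setting it gives the dimension in closed form through the Rogers dilogarithm. It also states the criterion for absolute continuity as $F_0'(0)=F_1'(1)=1/2$. A general smooth-or-singular dichotomy, proved by thermodynamic formalism, is in [JKPS].

### What is new

The contribution is the proof. Its key step, Lemma 1, is that two cross-ratios take the same values on all dyadic intervals. After a change of variable, these identities are equivalent to Okamura's dual recursion. The simplification, which to my knowledge is new, is to obtain them directly and use them as a *fixed constraint on four masses*.

The constraint gives a uniform loss in every dyadic interval. Hence (d) needs no orbit, invariant interval or digit frequencies. The same identities give (a), (b) and (c) in a few lines each. No martingale, law of large numbers, stationary measure or differentiation theorem is used.

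To pass from masses to dimension we use Lemma 2, a form of the standard bound by $L^q$ sums (Ngai [N], Heurteaux [H]). We prove it in full from Hölder's inequality and the first Borel–Cantelli lemma. Detecting singularity by sums of square roots goes back to Kakutani [K].

## 2. The constants

Put $m=f(1/2)=1/\gamma$, $\lambda_0=F_0'(0)$ and $\lambda_1=F_1'(1)$. All three lie in $(0,1)$. By (A1),

$$
c_0+d_0=\gamma a_0,\qquad d_1=\gamma b_1,\qquad a_1=c_1+d_1-b_1 .
$$

Hence $a_1d_1-b_1c_1=(c_1+d_1)(d_1-b_1)$, and

$$
\lambda_0=\frac{a_0}{d_0},\qquad \lambda_1=\frac{d_1-b_1}{c_1+d_1}.
$$

The left side minus the right side equals $(\gamma-1)a_0(d_0-2a_0)$ in (i), and $(d_1-b_1)(d_1-2b_1-c_1)$ in (ii). Therefore

$$
\text{(i)}\iff\lambda_0=\tfrac12,\qquad \text{(ii)}\iff\lambda_1=\tfrac12. \tag{2}
$$

The function $p_0$ is an increasing bijection from $(-1,\infty)$ to $(0,1)$. Its inverse $p\mapsto(\gamma p-1)/(1-p)$ sends $m$, $\lambda_0$, $1-\lambda_1$ to $0$, $c_0/(d_0-a_0)$, $c_1/b_1$, respectively. Therefore

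$$
J:=p_0([\alpha,\beta])\ \text{ is the convex hull of }\ \{m,\ \lambda_0,\ 1-\lambda_1\}. \tag{3}
$$

## 3. Two lemmas

For an integer $B\ge2$, a *$B$-adic interval* is an interval $[kB^{-n},(k+1)B^{-n})\subset[0,1)$ with integers $k,n\ge0$. Its *children* are its $B$ equal parts. The measure $\mu$ has no atoms and gives every such interval positive mass.

**Lemma 1.** *Let $I$ be a dyadic interval. Let $P_1,P_2,P_3,P_4$ be the masses of its quarters, from left to right, divided by $\mu(I)$. Then*

$$
P_1(P_3+P_4)=\lambda_0P_2,\qquad P_4(P_1+P_2)=\lambda_1P_3. \tag{4}
$$

*Proof.* A linear fractional map $F(y)=(ay+b)/(cy+d)$ satisfies

$$
F(y)-F(x)=\frac{(ad-bc)(y-x)}{(cx+d)(cy+d)}, \tag{5}
$$

so it preserves the cross-ratio $[w,x,y,z]=\dfrac{(x-w)(z-y)}{(y-x)(z-w)}$.

Write $I=[u,u+2^{-n})$, and let $y_k=f(u+2^{-n}k/4)$ for $0\le k\le4$. Then $P_k=(y_k-y_{k-1})/(y_4-y_0)$, so

$$
\frac{P_1(P_3+P_4)}{P_2}=[y_0,y_1,y_2,y_4],\qquad
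\frac{P_4(P_1+P_2)}{P_3}=[y_0,y_2,y_3,y_4].
$$

If $u=0.i_1\dots i_n$ in binary, then (1) gives $y_k=F_{i_1}\circ\dots\circ F_{i_n}(f(k/4))$. Thus the two cross-ratios do not depend on $I$, and we may take $I=[0,1)$.

In that case $(y_0,\dots,y_4)=(0,F_0(m),m,F_1(m),1)$, so $P_1+P_2=m$ and $P_3+P_4=1-m$. By (5),

$$
\frac{P_1}{P_2}=\frac{F_0(m)-F_0(0)}{F_0(1)-F_0(m)}=\frac{m}{1-m}\cdot\frac{c_0+d_0}{d_0}=\frac{\lambda_0}{1-m},
$$

$$
\frac{P_4}{P_3}=\frac{F_1(1)-F_1(m)}{F_1(m)-F_1(0)}=\frac{1-m}{m}\cdot\frac{d_1}{c_1+d_1}=\frac{\lambda_1}{m}.\qquad\blacksquare
$$

The next lemma holds for any Borel probability measure $\mu$ on $[0,1)$.

**Lemma 2.** *Let $q,\theta>0$ with $q\ne1$. Suppose that every $B$-adic interval $I$ satisfies*

$$
\sum_{I'\text{ child of }I}\mu(I')^q\le\theta\,\mu(I)^q,
\qquad\text{and put}\qquad D=\frac{\log\theta}{(1-q)\log B}.
$$

1. *If $q<1$, some Borel set of full measure has dimension at most $D$.*
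2. *If $q>1$, every Borel set $K$ with $\dim_HK<D$ has $\mu(K)=0$.*

*Proof.* By induction, the sum of $\mu(I)^q$ over the $B$-adic intervals of length $B^{-n}$ is at most $\theta^n=B^{n(1-q)D}$. So whenever $(1-q)(t-D)>0$, summing over all $B$-adic intervals gives

$$
S:=\sum_I\mu(I)^q\,|I|^{t(1-q)}\le\sum_{n\ge0}B^{-n(1-q)(t-D)}<\infty .
$$

*Case $q<1$.* Here $\theta\ge1$, so $D\ge0$. Take $t>D$. Call $I$ *heavy* if $\mu(I)\ge|I|^t$, and *light* otherwise. Each term of $S$ is at least $\min\{\mu(I),|I|^t\}$, so

$$
\sum_{I\text{ heavy}}|I|^t<\infty,\qquad \sum_{I\text{ light}}\mu(I)<\infty .
$$

Let $E_t$ be the Borel set of points lying in infinitely many heavy intervals. The intervals in any tail of the first series cover $E_t$, so $\dim_HE_t\le t$. By the second series and Borel–Cantelli, almost every point lies in only finitely many light intervals, so $\mu(E_t)=1$. The required set is $\bigcap_{k\ge1}E_{D+1/k}$.

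*Case $q>1$.* Take $\dim_HK<t<D$. A subinterval of $[0,1)$ of length $r>0$ is covered by at most two $B$-adic intervals of length at most $Br$. Hence $K\cap[0,1)$ has covers $\mathcal C$ by $B$-adic intervals with $\sum_{I\in\mathcal C}|I|^t$ arbitrarily small. By Hölder's inequality,

$$
\mu(K)\le\sum_{I\in\mathcal C}\mu(I)\le S^{1/q}\Big(\sum_{I\in\mathcal C}|I|^t\Big)^{1-1/q}.
$$

Thus $\mu(K)=0$. $\blacksquare$

## 4. Proof of the theorem

**Part (d).** The probability vectors $P\in[0,1]^4$ satisfying (4) form a nonempty compact set. If (i) or (ii) fails, then by (2) this set does not contain $U=(\frac14,\frac14,\frac14,\frac14)$. By Cauchy–Schwarz, $\sum_k\sqrt{P_k}\le2$, with equality only at $U$. So the maximum $\theta$ of $\sum_k\sqrt{P_k}$ on the set is less than $2$.

By Lemma 1, we may apply Lemma 2 with this $\theta$, $B=4$ and $q=\frac12$. It gives a Borel set of full measure and dimension at most $\log_2\theta<1$.

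**Parts (a) and (b).** For a dyadic interval $I$, let $p(I)$ be the proportion of its mass that lies in its left half. Write $p=p(I)$, and let $I_0,I_1$ be the left and right halves. The equations (4) say that $P_1/P_2=\lambda_0/(1-p)$ and $P_3/P_4=p/\lambda_1$. Hence

$$
p(I_0)=\frac{\lambda_0}{\lambda_0+1-p},\qquad p(I_1)=\frac{p}{\lambda_1+p}. \tag{6}
$$

The first number is the weighted mean of $p$ and $\lambda_0$, with weights $\lambda_0$ and $1-p$. The second is the weighted mean of $p$ and $1-\lambda_1$, with weights $\lambda_1$ and $p$. Since $p([0,1))=m$, induction and (3) give $p(I)\in J$ for every $I$.

Let $p^*$ be a point of $J$ nearest to $\frac12$, and $p_*$ a point of $J$ farthest from $\frac12$. Then $s(p^*)=\max_Js$ and $s(p_*)=\min_Js$.

The function $\phi_q(p)=p^q+(1-p)^q$ is symmetric about $\frac12$, concave for $0<q<1$ and convex for $q>1$. So Lemma 2 applies with $B=2$, taking $\theta=\phi_q(p^*)$ if $q<1$ and $\theta=\phi_q(p_*)$ if $q>1$. Differentiating $\log\phi_q(p)$ at $q=1$ gives

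$$
\lim_{q\to1}\frac{\log\phi_q(p)}{(1-q)\log2}=\frac{s(p)}{\log2}.
$$

Intersecting the sets of full measure along a sequence $q\uparrow1$ proves (a). Letting $q\downarrow1$ proves (b).

**Part (c).** By (2), $\lambda_0=\lambda_1=\frac12$. The linear fractional map

$$
h(y)=\frac{(\gamma-1)y}{(\gamma-1)y+1-y}
$$

is an increasing homeomorphism of $[0,1]$ with $h(m)=\frac12$. Let $\nu$ have distribution function $h\circ f$. Since $h$ preserves cross-ratios, $\nu$ also satisfies (4), and hence (6). For $\nu$ we have $p([0,1))=\frac12$, so (6) gives $p(I)=\frac12$ for every $I$. Thus $\nu$ is Lebesgue measure, and $f=h^{-1}$.

Since $\gamma=(c_0+d_0)/a_0=2+2\kappa$, we obtain

$$
f(x)=\frac{x}{x+(\gamma-1)(1-x)}=\frac{x}{1+2\kappa-2\kappa x}.
$$

Its derivative is the stated density. This completes the proof of the theorem. $\blacksquare$

## 5. A by-product: any number of branches

This section is not needed for the theorem. It shows that the proof of (d) works for any number of branches and makes no use of contraction. Compare [O20, O26b], where the branches are weak contractions.

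**Proposition.** *Let $N\ge2$, and let $F_0,\dots,F_{N-1}$ be linear fractional maps. Let $f$ be an increasing homeomorphism of $[0,1]$ with $f((x+i)/N)=F_i(f(x))$ for all $x\in[0,1]$ and all $i$. Then either $f$ is linear fractional, or the measure with distribution function $f$ is carried by a Borel set of dimension less than one.*

*Proof.* Let $X=\{k/N^2:0\le k\le N^2\}$. Suppose first that $f$ preserves the cross-ratio of every increasing quadruple in $X$. Then $f$ agrees on $X$ with a linear fractional map $h$. The maps $F_i\circ h$ and $x\mapsto h((x+i)/N)$ agree at the $N+1\ge3$ points $k/N$, so they coincide. By induction $f=h$ at all $N$-adic rationals in $[0,1]$, and by continuity on all of $[0,1]$.

Otherwise, choose an increasing quadruple in $X$ whose image under $f$ has a different cross-ratio $\rho$. For an $N$-adic interval $I$, let $P$ be the vector of relative masses of its $N^2$ equal parts. Rescale the quadruple to $I$, and let $L,M,R$ be the relative masses of its three consecutive gaps. These are fixed sums of coordinates of $P$. As in Lemma 1, invariance of the cross-ratio gives

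$$
LR=\rho\,M(L+M+R).
$$

The uniform vector does not satisfy this equation. By compactness and Cauchy–Schwarz, $\sum_k\sqrt{P_k}\le\theta$ for some $\theta<N$ independent of $I$. Lemma 2 with $B=N^2$ and $q=\frac12$ gives a Borel set of full measure and dimension at most $\log\theta/\log N<1$. $\blacksquare$

## References

[dR] G. de Rham, *Sur quelques courbes définies par des équations fonctionnelles*, Rend. Sem. Mat. Torino 16 (1957), 101–113.

[H] Y. Heurteaux, *Estimations de la dimension inférieure et de la dimension supérieure des mesures*, Ann. Inst. H. Poincaré Probab. Statist. 34 (1998), 309–338.

[JKPS] T. Jordan, M. Kesseböhmer, M. Pollicott and B. O. Stratmann, *Sets of non-differentiability for conjugacies between expanding interval maps*, Fund. Math. 206 (2009), 161–183; arXiv:0807.0115.

[K] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948), 214–224.

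[N] S.-M. Ngai, *A dimension result arising from the $L^q$-spectrum of a measure*, Proc. Amer. Math. Soc. 125 (1997), 2943–2951.

[O14] K. Okamura, *Singularity results for functional equations driven by linear fractional transformations*, J. Theoret. Probab. 27 (2014), 1316–1328; arXiv:1205.3632.

[O20] K. Okamura, *Hausdorff dimensions for graph-directed measures driven by infinite rooted trees*, Real Anal. Exchange 45 (2020); arXiv:1703.03934.

[O26a] K. Okamura, *Singularity for graph-directed conjugate equations indexed by a two-vertex digraph*, arXiv:2603.21536 (2026).

[O26b] K. Okamura, *Dimension formulas for measures induced by conjugacies between piecewise linear fractional maps*, arXiv:2611.39448 (2026).
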